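\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Qgf}{{\sf Q}}
\newcommand{\Ggf}{{\sf G}}
\newcommand{\Rgf}{{\sf R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\om}{\omega}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Planar Eulerian orientations: a short derivation]{A short derivation of the generating function of planar Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Elvey Price expressed the generating functions of 4-valent and of general planar Eulerian orientations through the compositional inverses of two hypergeometric series. We give one short proof of both results. A two-case decomposition of maps carrying oriented cycles yields an equation in one catalytic variable, which involves a rotation of order $3$ or $4$. This equation forces a product taken over an orbit of the rotation to be constant, and both formulas follow by taking a residue. Nothing has to be guessed. We also derive the asymptotic estimates directly from Lagrange's formula.
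\end{abstract}

\keywords{planar maps, Eulerian orientations, six-vertex model, functional equations}
\maketitle

\section{Introduction}

A \emph{planar map} is a drawing of a connected graph on the sphere, without crossings, regarded up to deformation. Since Tutte's censuses~\cite{tutte}, many families of maps have been counted by removing an edge, turning this operation into a functional equation, and solving the equation. When the maps carry an extra structure, each of these steps may become hard.

This happens for \emph{Eulerian orientations}, in which the edges are directed so that the in-degree and the out-degree agree at every vertex. On 4-valent (or \emph{quartic}) maps they form the ice model, studied on random lattices by Zinn-Justin~\cite{zinn} and Kostov~\cite{kostov}. Their enumeration on general maps was proposed by Bonichon \emph{et al.}~\cite{bonichon} and pursued by Elvey Price and Guttmann~\cite{eg}. Both problems were settled by Bousquet-M\'elou and Elvey Price~\cite{be20}. Their proof uses three families of labelled maps, called patches, and an operation that contracts a subpatch. For each problem it leads to a system in two catalytic variables, whose solution is guessed and then verified.

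Several other routes are now known. Elvey Price and Zinn-Justin~\cite{ez} solved the six-vertex model rigorously in terms of theta functions, and recovered both formulas from modular properties of that solution. In~\cite{be25}, Bousquet-M\'elou and Elvey Price removed the guessing by reducing a new system for patches to a characterisation in one catalytic variable. There are also bijective proofs. For general orientations, one combines the constructions of Budd~\cite{budd} and Zonneveld~\cite{zonneveld}. For quartic orientations, Albenque, Duchi and Schabanel~\cite{ads} decompose two families of patches into eight types, again with the help of subpatch contraction.

The proof given here needs one family of maps, one recurrence and one algebraic lemma, and it treats the two problems together. We prove the following two statements, which are Theorems~1.1 and~1.2 of~\cite{be20}.

\begin{Theorem}\label{thm:4}
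Let $q_n$ be the number of rooted quartic planar Eulerian orientations with $n$ vertices, and let $\Qgf(t)=\sum_{n\ge1}q_nt^n$. Then
\[
\Qgf(t)=\frac{t-3t^2-\Rgf}{3t^2},
\]
where $\Rgf\in t\qs[[t]]$ is defined by
\[
t=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}\binom{3n}{n}\Rgf^{n+1}.
\]
As $n\to\infty$,
\[
q_n\sim\frac1{18}\,\frac{(4\sqrt3\,\pi)^{n+2}}{n^2(\log n)^2}.
\]
The series $\Qgf(t)$ solves a non-linear differential equation of second order with polynomial coefficients, but it is not D-finite.
\end{Theorem}

\begin{Theorem}\label{thm:gen}
Let $g_n$ be the number of rooted planar Eulerian orientations with $n$ edges, and let $\Ggf(t)=\sum_{n\ge1}g_nt^n$. Then
\[
\Ggf(t)=\frac{t-2t^2-\Rgf}{4t^2},
\]
where $\Rgf\in t\qs[[t]]$ is now defined by
\[
t=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2\Rgf^{n+1}.
\]
As $n\to\infty$,
\[
g_n\sim\frac1{16}\,\frac{(4\pi)^{n+2}}{n^2(\log n)^2}.
\]
The series $\Ggf(t)$ solves a non-linear differential equation of second order with polynomial coefficients, but it is not D-finite.
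\end{Theorem}

The two series begin with $\Qgf(t)=4t+35t^2+402t^3+\cdots$ and $\Ggf(t)=t+5t^2+33t^3+\cdots$.

\medskip
\noindent{\bf Remarks}\\
{\bf 1.} The closest earlier work is~\cite{ez}, which builds on~\cite{kostov,zinn}. From these papers we take the splitting of quartic vertices into cubic ones with complex weights. Up to normalisation, we also take from them our series $F$ and $Y_0$, and the fact that $\Rgf$ can be read from an expansion at infinity. Our contribution is to replace their analytic solution by Lemma~\ref{lem:product}, which leads straight to the hypergeometric series.\\
{\bf 2.} The idea behind that lemma is that symmetric functions over a finite orbit have no poles. It is familiar from the $O(n)$ model at rational angles~\cite{eynard} and from quiver matrix models~\cite{ckr}. It is also related to Tutte's invariants, which are applied to patches in~\cite[Sec.~7]{be25}. The two curves~\eqref{curves} that we reach are those satisfied by the one-variable series of~\cite{be25}.\\
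{\bf 3.} The main gain is in the quartic case. For general orientations, a direct equation in one catalytic variable was already available (see~\cite[Sec.~9]{be25} and~\cite{budd}). Here that case is covered by the same argument as the quartic one. As in~\cite{be20}, it requires a bijection of Ambj\o rn and Budd~\cite{ab}, which is the only combinatorial result that we quote.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec:def} fixes the notation. We establish our functional equation in Section~\ref{sec:eq} and solve it in Section~\ref{sec:sol}, which proves the formula for $\Qgf(t)$. Section~\ref{sec:bij} deduces the formula for $\Ggf(t)$. The differential and asymptotic statements are proved in Section~\ref{sec:asympt}, and Section~\ref{sec:final} comments on the scope of the method.

\section{Definitions}\label{sec:def}

\subsection{Planar maps and orientations}
All maps are planar and connected, and may have loops and multiple edges. They are considered up to homeomorphisms of the sphere that preserve its orientation. The \emph{atomic map} has one vertex, no edge, one corner and one face. A map is \emph{rooted} by marking an edge and giving it a direction. In a rooted Eulerian orientation this direction must be the one given by the orientation. A rooted Eulerian orientation is thus an Eulerian orientation with a marked edge.

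\subsection{The six-vertex model}
Around a vertex of a quartic Eulerian orientation, the half-edges read either in, in, out, out, or in, out, in, out. In the second case the vertex is \emph{alternating}. Let $\Qgf(t,\om)$ count rooted quartic Eulerian orientations with a weight $t$ per vertex and a further weight $\om$ per alternating vertex. Then $\Qgf(t)=\Qgf(t,1)$, and we will see that $2\Ggf(t)=\Qgf(t,0)$.

To handle these two values of $\om$ together, we fix $m\in\{3,4\}$ and set
\[
\lambda=e^{2i\pi/m},\qquad \om=-\lambda-\lambda^{-1},\qquad \kappa=\om+2,\qquad
\alpha=\frac1{1-\lambda^{-1}},\qquad \beta=\frac1{1-\lambda}.
\]
Thus $\om=1$ if $m=3$, and $\om=0$ if $m=4$. We will use the relations
\begin{equation}\label{ab}
\alpha+\beta=1,\qquad \kappa\alpha\beta=1,\qquad \alpha=-\lambda\beta .
\end{equation}

\subsection{Formal power series}
We work in $\cs(u)[[t]]$, the ring of power series in $t$ whose coefficients are rational functions of $u$. Everything that concerns $u$ is understood coefficientwise in $t$. This applies to residues, to expansions at a point, and to estimates $O(u^d)$ as $u\to\infty$. In particular, a series is \emph{regular} at a point if none of its coefficients has a pole there. A series in $t$ is \emph{D-finite} if it solves a non-trivial linear differential equation with polynomial coefficients.

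\section{A functional equation for quartic Eulerian orientations}\label{sec:eq}

The aim of this section is the following result.

\begin{Theorem}\label{thm:eq}
There exist series $f_k\in t\cs[[t]]$, for $k\ge0$, with
\[
f_0=t,\qquad f_1=\kappa t^2\big(1+\Qgf(t,\om)\big),
\]
such that the following holds. Each coefficient in $t$ of
\[
F(u)=\sum_{k\ge0}\frac{f_k}{(1-u)^{k+1}}
\]
is a polynomial in $1/(1-u)$. Moreover, writing $F_j(u)=\lambda^jF(\lambda^ju)$ for $j\in\zs/m\zs$, the series
\begin{equation}\label{main}
F_0\left(\frac{1-u}{\kappa}-F_0+F_1+F_{-1}\right)
\end{equation}
is regular at $u=1$.
\end{Theorem}

\noindent{\bf Remark.} We will not need to know whether these conditions determine $F$. The series~\eqref{main} is a formal counterpart of the saddle-point equation of~\cite{kostov,zinn}, which is derived in~\cite{ez} from a system in two catalytic variables. We obtain it in one step by cutting along a cycle, as in the gasket decomposition of loop models~\cite{bbg}.

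\medskip
The series $f_k$ count the following objects.

\begin{Definition}
A \emph{circuit map of degree $k$} is a map with a distinguished vertex of degree~$k$, called the \emph{hub}, and a marked corner at the hub. Some of its edges are oriented. The hub meets no oriented edge. Every other vertex has degree $3$, with one incoming half-edge, one outgoing half-edge and one non-oriented half-edge, called its \emph{leg}.
\end{Definition}

The oriented edges form disjoint simple cycles, which we call \emph{circuits}. A vertex other than the hub is a \emph{left} or a \emph{right} vertex, according to the side of its circuit on which its leg lies. We give a weight $t$ to each face, $\kappa$ to each non-oriented edge, $\alpha$ to each left vertex and $\beta$ to each right vertex. Let $f_k$ be the total weight of circuit maps of degree $k$.

By Euler's formula, a circuit map of degree $k$ with $n$ vertices besides the hub has $1+(k+n)/2$ faces. So only finitely many circuit maps have a given number of faces, and $F(u)$ has the form stated in the theorem. The only circuit map of degree $0$ is the atomic map, hence $f_0=t$.

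\begin{Lemma}\label{lem:f1}
We have $f_1=\kappa t^2(1+\Qgf(t,\om))$.
\end{Lemma}

\begin{proof}
In a circuit map of degree $1$, the hub is a leaf attached to some vertex $v$. Erase the hub, its edge and $v$, joining the two oriented half-edges that met at $v$. This forgets only whether $v$ was a left or a right vertex, so the erased part contributes a factor $\kappa(\alpha+\beta)=\kappa$.

If $v$ was alone on its circuit, we are left with a bare circle, of weight $t^2$. Otherwise we are left with a cubic map having a marked oriented edge, whose non-oriented edges form a perfect matching. Contracting these edges gives a rooted quartic Eulerian orientation with the same faces. If it has $n$ vertices, it has $n+2$ faces.

To undo the contraction at a vertex, we must divide its half-edges into two pairs of consecutive half-edges, each made of an incoming and an outgoing one. At a non-alternating vertex there is one way to do this. It creates a left vertex and a right vertex, and has weight $\kappa\alpha\beta=1$. At an alternating vertex there are two ways. One creates two left vertices and the other two right vertices, for a total weight $\kappa(\alpha^2+\beta^2)=\kappa-2=\om$.
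\end{proof}

\begin{Lemma}\label{lem:rec}
For $k\ge1$,
\begin{equation}\label{rec}
\frac{f_k}{\kappa}=\sum_{i+j=k-2}f_if_j+\sum_{a,b\ge0}\binom{a+b}{a}\left(\alpha^{a+1}\beta^b+\beta^{a+1}\alpha^b\right)f_{k-1+a}\,f_b .
\end{equation}
\end{Lemma}

\begin{proof}
Take a circuit map of degree $k$, and let $e$ be the edge that follows the marked corner counterclockwise around the hub. Its weight accounts for the factor $1/\kappa$. There are two cases.

If $e$ is a loop, cut the sphere along $e$ and shrink the boundary of each of the two discs to a point. This gives an arbitrary ordered pair of circuit maps whose degrees add up to $k-2$, each marked at the corner where $e$ was. Hence the first sum.

Otherwise $e$ is the leg of a vertex $v$ lying on a circuit $C$. Suppose that $v$ is a left vertex, and that $C$ has $a$ other left vertices and $b$ right vertices. The vertices of $C$ have weight $\alpha^{a+1}\beta^b$, and there are $\binom{a+b}a$ possibilities for the left/right word read along $C$ after $v$. Cut the sphere along $C$, and again shrink the boundary of each disc to a point.
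\begin{itemize}
\item The right disc becomes a circuit map of degree $b$. Its hub is the shrunk boundary, and we mark the corner where $v$ was.
\item In the left disc, the shrunk boundary is a vertex of degree $a+1$, joined to the hub by $e$. Contracting $e$, and keeping the marked corner, gives a circuit map of degree $k-1+a$.
\end{itemize}
Each face, each non-oriented edge other than $e$, and each cubic vertex not on $C$ ends up in exactly one of the two maps.

Conversely, take any two circuit maps of degrees $k-1+a$ and $b$, and any word with $a$ letters ``left'' and $b$ letters ``right''. In the first map, move the $a$ half-edges that follow the marked corner to a new vertex, joined to the hub by an edge $e$. Open this new vertex, and the hub of the second map, into two circles. Glue the circles so that the end of $e$ falls in the marked corner of the second map and the other half-edges interlace according to the word. Finally, orient the resulting cycle so that $e$ lies on its left. This inverts the construction.

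Left vertices $v$ thus contribute the terms in $\alpha^{a+1}\beta^b$. Right vertices contribute the same terms with $\alpha$ and $\beta$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Only the regularity of~\eqref{main} remains to be checked. Put $x=1-u$, so that $F_0=\sum_kf_kx^{-k-1}$. By~\eqref{ab} we have $-\lambda=\alpha/\beta$ and $1-\lambda u=(1-\alpha x)/\beta$. Hence
\[
-F_1=\sum_{b\ge0}\frac{\alpha\beta^bf_b}{(1-\alpha x)^{b+1}}=\sum_{a,b\ge0}\binom{a+b}{a}\alpha^{a+1}\beta^bf_b\,x^a .
\]
The expansion of $-F_{-1}$ is obtained by exchanging $\alpha$ and $\beta$. For $k\ge1$, the coefficient of $x^{-k}$ in~\eqref{main} is therefore the difference between the two sides of~\eqref{rec}, which is zero.
\end{proof}

\section{Solution for quartic Eulerian orientations}\label{sec:sol}

We now derive $f_1$ from Theorem~\ref{thm:eq}.

\begin{Theorem}\label{thm:sol}
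For $\om\in\{0,1\}$ and $\kappa=\om+2$, the series $\Rgf:=t-\kappa t^2(1+\Qgf(t,\om))$ satisfies
\[
t=\sum_{n\ge0}\frac1{n+1}\binom{2n}n\binom{\kappa n}{n}\Rgf^{n+1}.
\]
\end{Theorem}

For $\om=1$, this is the formula of Theorem~\ref{thm:4}. To prove it we introduce, for $j\in\zs/m\zs$,
\[
\ell_j(u)=\frac{\lambda^j}{\kappa}\left(\frac{\lambda^{j+1}u}{1+\lambda}-1\right),\qquad
Y_j(u)=\ell_j(u)+\frac{F_j(u)-F_{j+1}(u)}{\alpha}.
\]
The affine functions $\ell_j$ are chosen so that they transform like the $F_j$ under $u\mapsto\lambda u$, and so that $\ell_{-1}-\ell_0$ produces the term $(1-u)/\kappa$ of~\eqref{main}. Precisely,
\begin{equation}\label{ell}
\ell_j(\lambda u)=\lambda^{-1}\ell_{j+1}(u),\qquad Y_j(\lambda u)=\lambda^{-1}Y_{j+1}(u),\qquad \ell_{-1}-\ell_0=\beta(1-u).
\end{equation}
As $u\to\infty$, we have $F_j=-t/u+\lambda^{-j}(f_1-t)/u^2+O(u^{-3})$. The leading term does not depend on $j$, so that
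\begin{equation}\label{infty}
Y_j-\ell_j=\frac{\lambda^{-j}(f_1-t)}{\alpha^2u^2}+O(u^{-3}).
\end{equation}

\begin{Lemma}\label{lem:product}
The series
\[
\Pi(u,z)=\prod_{j\in\zs/m\zs}\big(z-Y_j(u)\big)-\prod_{j\in\zs/m\zs}\big(z-\ell_j(u)\big)
\]
depends neither on $u$ nor on $z$.
\end{Lemma}

\begin{proof}
By~\eqref{ell} and the relation $\lambda^m=1$,
\begin{equation}\label{inv}
\Pi(\lambda u,z/\lambda)=\Pi(u,z).
\end{equation}

We first show that $\Pi$ is regular at $u=1$. Among the $F_j$, only $F_0$ is singular there. So among the $Y_j$, only $Y_0$ and $Y_{-1}$ are. Write $\alpha Y_0=A+F_0$ and $\alpha Y_{-1}=B-F_0$, where $A=\alpha\ell_0-F_1$ and $B=\alpha\ell_{-1}+F_{-1}$ are regular at $1$. The sum $Y_0+Y_{-1}$ is clearly regular. So is the product, because
\[
\alpha^2Y_0Y_{-1}=AB+F_0\,(B-A-F_0),
\]
and the last term is exactly~\eqref{main}, by~\eqref{ell} and~\eqref{ab}. Hence $(z-Y_0)(z-Y_{-1})$ is regular at $1$, and so is $\Pi$.

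The only other possible poles of $\Pi$ are the powers of $\lambda$, and~\eqref{inv} rules them out. Thus each coefficient of $\Pi$ in $t$ is a polynomial in $u$ and $z$.

Now write $Y_j=\ell_j+(Y_j-\ell_j)$ and expand. The coefficient of $z^d$ in $\Pi$ is a sum of products of $m-d$ factors. Each factor is $O(u)$, and at least one is $O(u^{-2})$ by~\eqref{infty}. This coefficient is therefore $O(u^{m-d-3})$. Hence $\Pi$ has total degree at most $m-3\le1$ in $u$ and $z$. Finally, \eqref{inv} excludes terms of degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Set $X_j=\lambda^{-j}(Y_0-\ell_j)$. Taking $z=Y_0$ in Lemma~\ref{lem:product} shows that the product of the $m$ series $X_j$ does not depend on $u$. Moreover, $X_j-1/\kappa$ is a linear combination of $\lambda^j$ and $\lambda^{-j}$ with coefficients independent of $j$. Hence
\[
X_{j-1}+\om X_j+X_{j+1}=1 .
\]
All the $X_j$ can thus be expressed in terms of two of them, namely
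\begin{equation}\label{MN}
M:=X_0=\frac{F_0-F_1}{\alpha}\qquad\text{and}\qquad N:=X_{-1}=\alpha(1-u)+\lambda M .
\end{equation}
Their product is $MN(1-M-N)$ if $m=3$, and $MN(1-M)(1-N)$ if $m=4$. We find its value by letting $u\to\infty$. By~\eqref{infty} and~\eqref{MN}, in both cases it has the same limit as $-MN^2$, which is $t-f_1=\Rgf$. We have obtained
\begin{equation}\label{curves}
\Rgf=MN(1-M-N)\quad(\om=1),\qquad\qquad \Rgf=MN(1-M)(1-N)\quad(\om=0).
\end{equation}

In both cases, the series $S=M/(1-N)^{\om}$ is a multiple of $t$ and satisfies
\[
S(1-S)=\frac{\Rgf}{N(1-N)^{1+\om}}.
\]
This is the equation of the Catalan series, so
\begin{equation}\label{M}
M=\sum_{n\ge0}\frac1{n+1}\binom{2n}n\frac{\Rgf^{n+1}}{N^{n+1}(1-N)^{(1+\om)n+1}} .
\end{equation}

We now compute the residue of $M\,\partial_uN$ at $u=1$ in two ways. By~\eqref{MN},
\[
M\,\partial_uN=\frac\lambda2\,\partial_u(M^2)-F_0+F_1 .
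\]
A derivative has no residue, $F_1$ is regular at $1$, and $F_0$ has residue $-f_0=-t$. So the residue equals $t$. On the other hand, \eqref{M} and Lemma~\ref{lem:res} below show that it equals
\[
\sum_{n\ge0}\frac1{n+1}\binom{2n}n\Rgf^{n+1}\,[x^n]\frac1{(1-x)^{(1+\om)n+1}}
=\sum_{n\ge0}\frac1{n+1}\binom{2n}n\binom{\kappa n}n\Rgf^{n+1}. \qedhere
\]
\end{proof}

The last step used the usual rule for changing variables in a residue, in the following form.

\begin{Lemma}\label{lem:res}
Let $N\in\cs(u)[[t]]$ have constant term $\alpha(1-u)$. For every rational function $g$,
\[
\Res_{u=1}\ g(N)\,\partial_uN=\Res_{x=0}\ g(x).
\]
\end{Lemma}

\begin{proof}
We have $\partial_t\big(g(N)\,\partial_uN\big)=\partial_u\big(g(N)\,\partial_tN\big)$, which has no residue. So the left-hand side does not depend on $t$. At $t=0$ the identity is the change of variables $x=\alpha(1-u)$.
\end{proof}

\section{A bijection, and general Eulerian orientations}\label{sec:bij}

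A \emph{height function} on a map assigns integers to the vertices, up to a global shift, in such a way that adjacent heights differ by at most $1$. It is \emph{strict} if they always differ by exactly $1$.

Given an orientation of a map, require the face on the left of each edge to be one unit higher than the face on its right. On the sphere, this is consistent if and only if the increments around each vertex add up to zero, that is, if and only if the orientation is Eulerian. So Eulerian orientations of a map correspond to strict height functions on its dual, as used in~\cite{eg}. The dual of a quartic map is a quadrangulation, and alternating vertices become faces that carry only two distinct heights.

We use the rooted form of the bijection of Ambj\o rn and Budd.

\begin{Proposition}[{\cite[Thm.~1]{ab}}]\label{prop:ab}
For $n\ge1$, quadrangulations with $n$ faces, a marked edge and a strict height function are in bijection with rooted maps with $n$ edges and a height function. Faces that carry only two distinct heights correspond to edges whose ends have the same height.
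\end{Proposition}

\begin{Corollary}\label{cor:G}
We have $\Qgf(t,0)=2\Ggf(t)$.
\end{Corollary}

\begin{proof}
By duality and Proposition~\ref{prop:ab}, the series $\Qgf(t,0)$ counts, by edges, rooted maps with a strict height function. By duality again, $\Ggf(t)$ counts maps with a marked edge and a strict height function. A marked edge can be directed in two ways, upwards or downwards.
\end{proof}

Together with the case $\om=0$ of Theorem~\ref{thm:sol}, this gives the formula of Theorem~\ref{thm:gen}.

\section{Nature of the series and asymptotics}\label{sec:asympt}

Set $(\theta,K)=(1/3,27)$ if $\om=1$, and $(\theta,K)=(1/2,16)$ if $\om=0$. Let $c=\theta(1-\theta)$, so that $Kc$ equals $6$ or $4$ respectively. Since $\binom{2n}n\binom{\kappa n}n=K^n(\theta)_n(1-\theta)_n/n!^2$, Theorem~\ref{thm:sol} reads
\begin{equation}\label{phi}
\phi(K\Rgf)=Kt,\qquad\text{where}\quad \phi(z)=z\,{}_2F_1(\theta,1-\theta;2;z).
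\end{equation}
Note that $\phi'(z)={}_2F_1(\theta,1-\theta;1;z)$.

\subsection{Nature of the series}
Comparing coefficients shows that $z(1-z)\phi''=c\,\phi$. Differentiating~\eqref{phi} twice then gives
\[
\Rgf\,(K\Rgf-1)\,\Rgf''=Kc\,t\,\Rgf'^{\,3}.
\]
Substituting $\Rgf=t-3t^2(1+\Qgf)$ or $\Rgf=t-2t^2(1+2\Ggf)$ yields the differential equations announced in Theorems~\ref{thm:4} and~\ref{thm:gen}.

By the next subsection, $\Qgf$ and $\Ggf$ have radii of convergence $1/(4\sqrt3\,\pi)$ and $1/(4\pi)$. Their coefficients are non-negative, so these points are singularities by Pringsheim's theorem. A D-finite series with rational coefficients solves a linear equation with coefficients in $\qs[t]$, because finding such an equation amounts to solving a linear system over $\qs$. Its singularities are roots of the leading coefficient of this equation, and are thus algebraic. As $\pi$ is transcendental, neither $\Qgf$ nor $\Ggf$ is D-finite.

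\subsection{Asymptotics}
Write $r_n=[t^n]\Rgf$. For $n\ge1$ we have $q_n=-r_{n+2}/3$ if $\om=1$, and $g_n=-r_{n+2}/4$ if $\om=0$. The following estimate thus completes the proofs of Theorems~\ref{thm:4} and~\ref{thm:gen}. For $\om=1$ it was first obtained in~\cite{courtiel}, by singularity analysis of $\Rgf$. Lagrange's formula allows us to work with $\phi$ alone, without continuing $\Rgf$ analytically.

\begin{Proposition}
Let $\mu=Kc\,\pi/\sin(\pi\theta)$, which is $4\sqrt3\,\pi$ if $\om=1$ and $4\pi$ if $\om=0$. Then
\[
r_n\sim-\frac{\mu^n}{Kc\,n^2(\log n)^2}.
\]
\end{Proposition}

\begin{proof}
We use three classical facts on hypergeometric functions~\cite[15.3.1, 15.3.10, 15.1.20]{as}.
\begin{enumerate}
\item[(i)] On $\cs\setminus[1,\infty)$, each of $\phi(z)/z$ and $\phi'(z)$ has the form $\int_0^1(1-sz)^{-\theta}\,d\nu(s)$, for some probability measure $\nu$.
\item[(ii)] As $z\to1$ in this domain, $\phi'(z)=\frac{\sin\pi\theta}{\pi}\big(\gamma-\log(1-z)+o(1)\big)$, for a real constant $\gamma$.
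\item[(iii)] We have $\phi(1)=\sin(\pi\theta)/(\pi c)=K/\mu$.
\end{enumerate}
By its differential equation, $\phi$ extends analytically across $(1,\infty)$ from either side.

Let $\im z\ge0$. Since $\theta\le1/2$, the number $(1-sz)^{-\theta}$ lies in the closed first quadrant, and its modulus is at least $(1+|z|)^{-1/2}$. Hence (i) gives
\begin{equation}\label{bounds}
\re\phi'(z)\ge0,\qquad |\phi(z)|\ge\frac{|z|}{\sqrt{2+2|z|}} .
\end{equation}
By conjugation, these bounds also hold in the lower half-plane.

Lagrange's formula gives $r_n=\frac{K^{n-1}}{2i\pi n}\oint\phi(z)^{-n}dz$, the integral being taken around $0$. For $n\ge3$, the second bound in~\eqref{bounds} allows us to push the contour onto the two sides of the cut. This gives
\begin{equation}\label{int}
r_n=\frac{\mu^n}{K\pi n}\int_0^\infty\im\big(\psi(h)^{-n}\big)\,dh,\qquad\text{where}\quad \psi(h)=\frac{\phi(1+h+i0)}{\phi(1)} .
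\end{equation}
By (ii) and (iii), $\psi'(h)=c\big(\log(1/h)+\gamma+i\pi+o(1)\big)$ as $h\to0^+$. Consequently,
\begin{equation}\label{local}
\log|\psi(h)|\sim\re\psi(h)-1\sim c\,h\log(1/h),\qquad \arg\psi(h)\sim c\pi h .
\end{equation}

Consider first the range $h\ge n^{-1/2}$. By~\eqref{bounds}, $\re\psi$ is non-decreasing and $|\psi|^{-3}$ is integrable. For large $n$ we thus have $|\psi(h)|\ge\re\psi(n^{-1/2})\ge1+n^{-1/2}$. So this range contributes $O\big((1+n^{-1/2})^{3-n}\big)=O(e^{-\sqrt n/2})$ to the integral.

In the range $h<n^{-1/2}$, put $h=v/(cn\log n)$ and consider
\[
-(\log n)\,\im\big(\psi(h)^{-n}\big)=(\log n)\,|\psi(h)|^{-n}\sin\big(n\arg\psi(h)\big).
\]
By~\eqref{local}, this tends to $\pi ve^{-v}$ for fixed $v$. Since $\log(1/h)\ge\frac12\log n$, it is also bounded in absolute value by $2\pi ve^{-v/4}$ throughout the range, once $n$ is large. By dominated convergence, the integral in~\eqref{int} is equivalent to
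\[
-\frac{1}{cn(\log n)^2}\int_0^\infty\pi ve^{-v}\,dv=-\frac{\pi}{cn(\log n)^2}. \qedhere
\]
\end{proof}

\section{Final comments and perspectives}\label{sec:final}

The proof shows why the weights $\om=0$ and $\om=1$ are special. Section~\ref{sec:eq} is valid for any primitive $m$th root of unity $\lambda$ with $m\ge3$. The proof of Lemma~\ref{lem:product} then shows that $\Pi$ is a polynomial of total degree at most $m-3$ satisfying~\eqref{inv}, hence a polynomial in $uz$ of degree at most $(m-3)/2$. This bound forces $\Pi$ to be constant exactly when $m$ is $3$ or $4$. For larger $m$ one still obtains an algebraic curve, but it has several unknown coefficients, which a single residue does not determine.

Because of the complex weights, our argument is not bijective. It also does not record the number of clockwise faces, as~\cite{be25} and~\cite{ads} can. It would be interesting to know whether circuit maps can keep track of this parameter.

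\end{document}
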